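\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\proofsection}[1]{\par\vspace{0.4em}\noindent\underline{{#1}:}\ }

\begin{document}
\title{Fano Polygons of Finite Mutation Type: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Prince's theorem that a Fano polygon has a finite
mutation class exactly when its quiver is mutation equivalent to one of type
$A_1^n$, $A_2$, $A_3$, or $D_4$. The proof is self-contained, and in particular
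uses no classification of cluster algebras or of quivers.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

A Fano manifold is expected to have many mirror Laurent polynomials, and
Akhtar--Coates--Galkin--Kasprzyk~\cite{ACGK} defined mutation of polytopes in
order to pass between their Newton polytopes. In dimension two, the polygons in
one mutation class define toric del~Pezzo surfaces which are
$\mathbb{Q}$-Gorenstein deformation equivalent~\cite{A+}.
Kasprzyk--Nill--Prince~\cite{KNP} attach to each Fano polygon $P$ a quiver
$Q_P$, which mutates when $P$ does.

The subject of this note is \textbf{Theorem~\ref{thm:finite_type}}, due to
Prince~\cite{Prince}: the mutation class of $P$ is finite precisely when $Q_P$
can be mutated to type $A_1^n$, $A_2$, $A_3$, or $D_4$. The same list occurs in
Mandel's work on rank two cluster varieties~\cite{Mandel}. Prince deduces
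sufficiency from the Fomin--Zelevinsky classification of cluster algebras of
finite type~\cite{FZ2}. For necessity he excludes multiple arrows, applies the
classification of mutation-finite quivers~\cite{FeST}, and examines the block
decompositions of~\cite{FoST} one by one. The last two steps could be replaced
by the $2$-finiteness criterion of~\cite{FZ2}, but both implications would then
still depend on the finite type classification.

We use none of these results, and work with the edge normals of $P$ instead. For
necessity, a linear recurrence bounds the determinant \emph{and the
multiplicities} of any two normals at which $P$ can be mutated. It follows that
a polygon with the fewest such normals in its class has at most two, and the
list can be read off. For sufficiency, we observe that any sequence of mutations
can be carried out without moving a chosen vertex of the polygon. The normals
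are then images of roots of one positive definite form, and this confines the
whole mutation class to a square.

Several ingredients have appeared before. Proposition~\ref{pro:dictionary} is
contained in~\cite{ACGK,AK,KNP}, and is reproved for completeness. Our
configurations are the planar seeds of Gross--Hacking--Keel~\cite{GHK}, with
signed mutations as in Mizuno~\cite{Mizuno}. Lemma~\ref{lem:two_normals}
strengthens~\cite[Lemma~4.4]{Prince}; its recurrence is the usual one for rank
two cluster algebras~\cite{FZ1}, and a similar growth argument appears
in~\cite[\S7]{FT}. The form in Definition~\ref{def:form} is a quasi-Cartan
companion in the sense of Barot--Geiss--Zelevinsky~\cite{BGZ}, who related
positivity of such forms to finite type; see also~\cite{Seven}. Its invariance,
Lemma~\ref{lem:form}, is a planar instance of the congruence theorem of
Fomin--Neville~\cite[Theorem~7.1]{FN}, and reflects the description of mutations
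by Hurwitz moves, as in Hacking--Keating~\cite{HK}. What we add is the
reduction to two normals, and the use of a stationary vertex to turn this
invariance into a bound on polygons.

\section{Quivers and configurations}
\label{sec:quivers}

This section concerns only finite collections of vectors in the plane. Let $M$
be a lattice of rank two, oriented by an identification
$\bigwedge^2M\cong\ZZ$, and write $[c]_+:=\max(c,0)$.

We identify a quiver without loops or $2$-cycles with the skew-symmetric matrix
$(b_{ij})$ of signed numbers of arrows from $i$ to $j$. Its \emph{mutation} at
the vertex $k$ changes the signs of row and column $k$, and replaces each other
entry by
\begin{equation}
\label{eq:quiver_mutation}
b_{ij}+[b_{ki}]_+b_{kj}+b_{ik}[b_{kj}]_+ .
\end{equation}
A quiver has type $A_1^n$ if it has $n\geq0$ vertices and no arrows. It has type
$A_2$, $A_3$, or $D_4$ if it is an orientation of the star with one, two, or
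three edges respectively.

For a primitive vector $w\in M$, define a shear and two piecewise linear
bijections of $M_\RR$ by
\[
t_w(x):=x+(w\wedge x)\,w,\qquad T^\pm_w(x):=x+[\pm\, w\wedge x]_+\,w .
\]
All three fix the line $\RR w$ pointwise, and for $g\in\GL(M)$ we have
\begin{equation}
\label{eq:identities}
T^+_w=t_w\circ T^-_w,\qquad (T^\pm_w)^{-1}=T^\mp_{-w},\qquad
g\circ T^\pm_w\circ g^{-1}=T^{\pm\det g}_{gw}.
\end{equation}

\begin{dfn}
A \emph{configuration} is a finite multiset $W=\{w_1,\dots,w_n\}$ of primitive
vectors in $M$. Its quiver is given by $b_{ij}:=w_i\wedge w_j$. For $w\in W$,
the \emph{mutation of $W$ by $T^\pm_w$} replaces one copy of $w$ with $-w$ and
applies $T^\pm_w$ to all the other members.
\end{dfn}

Mutating $W$ at $w_k$ mutates its quiver at $k$. Indeed, expanding
$T^+_{w_k}(w_i)\wedge T^+_{w_k}(w_j)$ gives~\eqref{eq:quiver_mutation}, and the
configurations obtained from the two signs differ by a shear.

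Now let $m\in M_\RR$ have irrational slope. For each $w$, exactly one of the two
maps $T^\pm_w$ is the identity near $m$. We say that the corresponding mutation
\emph{fixes $m$}.

\begin{dfn}
\label{def:form}
List a configuration $W$ as $w_1,\dots,w_n$ in anticlockwise order, starting
from the ray through $m$. Let $L_m(W)$ be the lattice with basis
$e_1,\dots,e_n$ and symmetric bilinear form
\[
(e_i,e_i):=2,\qquad (e_i,e_j):=w_j\wedge w_i\quad\text{for }i<j,
\]
equipped with the linear map $\rho\colon L_m(W)\to M$ sending $e_i$ to $w_i$.
\end{dfn}

\begin{lem}
\label{lem:form}
If $W'$ is obtained from $W$ by a mutation fixing $m$, then there is an isometry
$L_m(W')\cong L_m(W)$ which commutes with the maps $\rho$.
\end{lem}

\begin{proof}
Changing the orientation of $M$ negates $\wedge$ and reverses the list, so it
preserves the form while exchanging $T^+_w$ and $T^-_w$. We may therefore assume
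that the mutation is by $T^+_w$, so that $w\wedge m<0$. Let $w_k$ be the last
copy of $w$ in the list. As the half-plane $\{x: w\wedge x>0\}$ does not contain
$m$, the members of $W$ lying in it are $w_{k+1},\dots,w_l$ for some $l\geq k$.
The shear $t_w$ preserves this half-plane and the order of the rays in it, so
the list for $W'$ is
\[
w_1,\dots,w_{k-1},\quad t_w(w_{k+1}),\dots,t_w(w_l),\ -w,\quad
w_{l+1},\dots,w_n .
\]
The reflection $\sigma(x):=x-(x,e_k)e_k$ is an isometry of $L_m(W)$, with
$\sigma e_k=-e_k$ and $\sigma e_j=e_j+(w\wedge w_j)e_k$ for $j>k$. Hence the list
for $W'$ is the image under $\rho$ of the basis
\[
e_1,\dots,e_{k-1},\quad \sigma e_{k+1},\dots,\sigma e_l,\ \sigma e_k,\quad
e_{l+1},\dots,e_n .
\]
These vectors all have square $2$, and it remains to check that
$(x,y)=\rho(y)\wedge\rho(x)$ whenever $x$ precedes $y$ in this basis. If $x$ or
$y$ is outside the middle group this holds by linearity, because the middle
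group lies in the span of $e_k,\dots,e_l$. Inside the middle group we have
\begin{align*}
(\sigma e_i,\sigma e_j)&=w_j\wedge w_i=t_w(w_j)\wedge t_w(w_i)
   &&\text{for }k<i<j\leq l,\\
(\sigma e_j,\sigma e_k)&=w_j\wedge w=(-w)\wedge t_w(w_j)
   &&\text{for }k<j\leq l,
\end{align*}
as required.
\end{proof}

\begin{eg}
Let $u\wedge v=1$, and take $m$ slightly clockwise of $u$. Three mutations
fixing $m$, each at the first vector of the list, give
\[
\{u,\,v\}\longmapsto\{u+v,\,-u\}\longmapsto\{v,\,-u-v\}\longmapsto\{-u,\,-v\}.
\]
The six vectors which appear are the images under $\rho$ of the six roots of
$A_2$.
\end{eg}

\section{Mutations of Polygons}
\label{sec:polygons}

Let $N$ be the lattice dual to $M$. A \emph{Fano polygon} is a convex polygon
$P\subset N_\RR$ with primitive lattice vertices and with the origin in its
interior. Two such polygons are \emph{isomorphic} if they differ by an element
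of $\GL(N)$. For $x\in M_\RR$ put
\[
h_P(x):=-\min_{p\in P}\langle x,p\rangle ,
\]
so that the dual polygon is $P^\circ=\{x:h_P(x)\leq1\}$. For primitive $w\in M$,
let $\ell_P(w)$ be the lattice length of the edge of $P$ with inner normal $w$,
or zero if there is no such edge.

\begin{dfn}[Cf.\ \cite{ACGK} and {\cite[Definition~3.2]{Prince}}]
If $T^\pm_w(P^\circ)$ is convex, its dual polygon is the \emph{mutation of $P$
by $T^\pm_w$}. Mutations and isomorphisms generate the relation of
\emph{mutation equivalence}, and $P$ has \emph{finite mutation type} if its
equivalence class consists of finitely many isomorphism classes.
\end{dfn}

\begin{dfn}[Cf.\ {\cite[\S1.2]{KNP}}]
Let $W_P$ be the configuration in which each primitive $w\in M$ has multiplicity
$\lfloor\ell_P(w)/h_P(w)\rfloor$, and let $Q_P$ be its quiver.
\end{dfn}

Thus $Q_P$ has one vertex for each primitive $T$-cone of $P$ in the sense
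of~\cite{AK}. The residual cones, which index the frozen variables
in~\cite{Prince}, contribute no vertices.

\begin{pro}
\label{pro:dictionary}
The mutation $P'$ of a Fano polygon $P$ by $T=T^\pm_w$ exists if and only if
$w\in W_P$. In that case $P'$ is Fano, $h_{P'}=h_P\circ T^{-1}$, and $W_{P'}$ is
the mutation of $W_P$ by $T$.
\end{pro}

\begin{proof}
By~\eqref{eq:identities} it is enough to treat $T=T^+_w$. Near any primitive
vector $v$ we can write
\[
h_P(x)=\lambda(x)+\ell_P(v)\,[v\wedge x]_+
\]
with $\lambda$ linear and $\lambda(v)=h_P(v)$. Call the coefficient of
$[v\wedge x]_+$ in such an expression the \emph{bend} of the function at $v$.
Put $h':=h_P\circ T^{-1}$. The set $T(P^\circ)=\{h'\leq1\}$ is convex if and only
if $h'$ is convex, that is, if and only if all the bends of $h'$ are
non-negative.

If $v\neq\pm w$, then $T$ agrees near $v$ with an element of $\SL(M)$, so $h'$
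has value $h_P(v)$ and bend $\ell_P(v)$ at $T(v)$. Near $v=\pm w$, substituting
$T^{-1}(x)=x-[w\wedge x]_+w$ gives $h'(x)=h_P(x)-\lambda(w)[w\wedge x]_+$. So the
values at $w$ and $-w$ are unchanged, while the bends there become
\[
\ell_P(w)-h_P(w)\qquad\text{and}\qquad\ell_P(-w)+h_P(-w).
\]
Hence $P'$ exists exactly when $\ell_P(w)\geq h_P(w)$, and then $h'=h_{P'}$. The
multiplicity of $w$ falls by one, that of $-w$ rises by one, and all other
multiplicities are transported by $T$. Finally, each linear piece of $h'$ is a
linear piece of $h_P$ composed with an element of $\SL(M)$, so the vertices of
$P'$ are primitive lattice vectors.
\end{proof}

\begin{rem}
Allowing non-primitive weights or factors, as in~\cite{Prince}, amounts to
replacing $T$ by a power $T^k$ with $k\geq1$. The bend at $w$ is then
$\ell_P(w)-kh_P(w)$, so such a mutation is a composite of $k$ of ours, and the
mutation classes are the same.
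\end{rem}

By Proposition~\ref{pro:dictionary}, the quivers mutation equivalent to $Q_P$
are exactly the quivers of the polygons obtained from $P$ by mutations.
By~\eqref{eq:identities}, mutations are reversible, isomorphisms carry mutations
to mutations, and the two signs give isomorphic results. Therefore, starting
from any polygon, we can reach an isomorphic copy of any other polygon in its
class by mutations alone, \emph{with the sign at each step chosen as we please}.
We use this freedom to hold a vertex still.

\begin{lem}
\label{lem:vertex}
Let $P'$ be mutation equivalent to $P$, and let $p$ be a vertex of $P'$. There
exist a polygon $P''\cong P$ containing $p$, a vector $m$ of irrational slope,
and an isometry $L_m(W_{P'})\cong L_m(W_{P''})$ which commutes with the maps
$\rho$.
\end{lem}

\begin{proof}
Choose $m$ of irrational slope whose minimum on $P'$ is attained at $p$, and pass
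from $P'$ to a polygon $P''\cong P$ by mutations fixing $m$. Near $m$ we have
$h_{P''}=h_{P'}=-\langle\,\cdot\,,p\rangle$, so $p$ is a vertex of $P''$. The
isometry comes from Lemma~\ref{lem:form}, applied at each step.
\end{proof}

\section{Finite Type Classification}
\label{sec:classification}

\begin{thm}[{\cite[Theorem~4.1]{Prince}}]
\label{thm:finite_type}
The following conditions on a Fano polygon $P$ are equivalent.
\begin{enumerate}
\item[(i)] $P$ has finite mutation type.
\item[(ii)] Some quiver mutation equivalent to $Q_P$ has type $A_1^n$, $A_2$,
$A_3$, or $D_4$.
\end{enumerate}
\end{thm}

We need just one obstruction to finiteness.

\begin{lem}
\label{lem:two_normals}
Let $P$ have finite mutation type, and let $u,v\in W_P$ have multiplicities $a$
and $b$. Then $ab\,(u\wedge v)^2\leq3$.
\end{lem}

\begin{proof}
Suppose not. We may assume that $d:=u\wedge v$ is positive, so that
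$d\sqrt{ab}\geq2$. Let $a_k:=a$ for odd $k$ and $a_k:=b$ for even $k$, and define
\[
u_0:=-v,\qquad u_1:=u,\qquad u_{k+1}:=d\,a_ku_k-u_{k-1}.
\]
Then $u_{k-1}\wedge u_k=d$ for all $k\geq1$. The numbers
$s_k:=\sqrt{a_k}\,(u_0\wedge u_k)$ satisfy
\[
s_0=0,\qquad s_1>0,\qquad s_{k+1}=d\sqrt{ab}\,s_k-s_{k-1},
\]
so by induction $s_{k+1}-s_k\geq s_k-s_{k-1}\geq s_1$. Thus $u_0\wedge u_k$ is
positive for $k\geq1$, and tends to infinity.

Starting from $P_1:=P$, we construct polygons $P_k$ such that $W_{P_k}$ contains
$a_k$ copies of $u_k$ and $a_{k+1}$ copies of $-u_{k-1}$. Given $P_k$, let
$P_{k+1}$ be the result of mutating $a_k$ times by $T^+_{u_k}$. This turns the
copies of $u_k$ into copies of $-u_k$, and sends $-u_{k-1}$ to
$-u_{k-1}+d\,a_ku_k=u_{k+1}$, so the construction continues.

Since $u_k\wedge u_0<0$, each map $T^+_{u_k}$ fixes the point $u_0/h_P(u_0)$ of
$P^\circ$. This point therefore lies in every $P_k^\circ$, and so
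\[
\max\{\,|x\wedge w| : x\in P_k^\circ,\ w\in W_{P_k}\}\ \geq\
\frac{u_0\wedge u_k}{h_P(u_0)}\ \longrightarrow\ \infty .
\]
The left-hand side depends only on the isomorphism class of $P_k$, so it takes
finitely many values. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite_type}]
Neither condition changes when $P$ is mutated, so in each direction we may
choose a convenient polygon in the class.

\proofsection{(i) implies (ii)}
Choose $P$ so that the number $r$ of distinct vectors in $W_P$ is as small as
possible. No configuration attaining this minimum contains a pair of opposite
vectors $\pm w$, since mutating at all the copies of $w$ would leave only $r-1$
distinct vectors. By Lemma~\ref{lem:two_normals}, any two distinct vectors in
$W_P$ therefore have determinant $\pm1$.

Suppose that $r\geq3$. Every orientation of a triangle contains a directed path
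of length two, so there are distinct $u,v,w\in W_P$ with
$v\wedge u=u\wedge w=1$. Mutation by $T^+_u$ fixes $v$ and sends $w$ to $w+u$.
Lemma~\ref{lem:two_normals}, applied to the mutated polygon, shows that
$v\wedge(w+u)=v\wedge w+1$ is not $2$. Hence
\[
v\wedge u=u\wedge w=w\wedge v=1,\qquad\text{and so}\qquad u+v+w=0 .
\]
By the same lemma one of the three vectors has multiplicity one, and by cyclic
symmetry we may take it to be $u$. Mutation by $T^+_u$ then does not increase
the number of distinct vectors, yet it produces the opposite pair $v$ and
$w+u=-v$. This is impossible.

Thus $r\leq2$. If $r\leq1$, then $Q_P$ has type $A_1^n$. If $r=2$, the two
vectors have determinant $\pm1$ and multiplicities $1$ and $k$ with $k\leq3$,
again by Lemma~\ref{lem:two_normals}. So $Q_P$ is a star with $k$ edges, and has
type $A_2$, $A_3$, or $D_4$.

\proofsection{(ii) implies (i), type $A_1^n$}
Here all the members of $W_P$ equal $\pm w$ for a single $w$, and this persists
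under mutation. Using only $T^+_w$ and its inverse $T^-_{-w}$, we see that each
polygon in the class is isomorphic to one with dual $(T^+_w)^j(P^\circ)$ for some
$j\in\ZZ$. If $w$ has multiplicity $a$ in $W_P$, its multiplicity for that
polygon is $a-j$, which lies between $0$ and $n$. So there are at most $n+1$
isomorphism classes.

\proofsection{(ii) implies (i), types $A_2$, $A_3$, $D_4$}
Choose $P$ so that $Q_P$ is a star with $k$ edges, where $1\leq k\leq3$, and
consider the isomorphism invariant
\[
H:=\max\{\,|\langle w,p\rangle| : w\in W_P,\ p\in P\}.
\]
Let $P'$ be mutation equivalent to $P$, let $p$ be a vertex of $P'$, and take
$P''$ and $m$ as in Lemma~\ref{lem:vertex}. Renumber $W_{P''}$ as
$w_0,\dots,w_k$, with $w_0$ at the centre of the star. For suitable signs, the
form on $L_m(W_{P''})$ is given by
\[
\tfrac12(x,x)=x_0^2+\sum_{i=1}^k\bigl(x_i^2\pm x_0x_i\bigr)
=\Bigl(1-\frac k4\Bigr)x_0^2+\sum_{i=1}^k\Bigl(x_i\pm\frac{x_0}2\Bigr)^2 .
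\]
It is positive definite, and $(x,x)=2$ forces $|x_0|\leq2$ and then
$|x_i|\leq2$ for all $i$. By Lemma~\ref{lem:vertex}, each $w\in W_{P'}$ equals
$\rho(x)=\sum x_iw_i$ for some $x$ with $(x,x)=2$. As $p\in P''$, we obtain
\begin{equation}
\label{eq:bound}
|\langle w,p\rangle|\leq2(k+1)H\leq8H .
\end{equation}
The vertex $p$ was arbitrary, so~\eqref{eq:bound} holds for all $w\in W_{P'}$ and
all $p\in P'$.

The isometry also shows that $W_{P'}$ spans $M_\RR$, as $W_{P''}$ does, so it
contains two independent vectors $w,w'$. Up to sign, $w\wedge w'$ is the inner
product of two basis vectors of square $2$ in the positive definite lattice
$L_m(W_{P'})$. By the Cauchy--Schwarz inequality $|w\wedge w'|<2$, so $w,w'$ is a
basis of $M$. In the coordinates on $N$ given by this basis, \eqref{eq:bound}
places $P'$ inside the square $[-8H,8H]^2$, which contains only finitely many
lattice polygons.
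\end{proof}

\end{document}
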